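\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sampler}{\mathsf{Sampler}}
\newcommand{\Adversary}{\mathsf{Adversary}}
\newcommand{\Ber}{\mathsf{BernoulliSample}}
\newcommand{\Res}{\mathsf{ReservoirSample}}

\title{A Simple Proof of the Adversarial Robustness of Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small random sample is the usual stand-in for a data stream that is too long to store. Ben-Eliezer and Yogev showed that it can be trusted even when the stream is produced by an adversary who watches the sample: for a finite set system $(U,\cR)$, Bernoulli and reservoir samples of size $O(\log|\cR|/\eps^2)$ are $\eps$-approximations with good probability. Their proof computes the conditional variances of two martingales and then invokes a Freedman-type inequality.

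Is this machinery needed? We show that it is \emph{not}. For reservoir sampling, we give each slot a linear weight and observe that no move of the adversary increases the expected product of the weights. For Bernoulli sampling, one identity reduces the problem to the textbook Chernoff calculation. The proof computes no variance, uses no tail bound other than Markov's inequality, and gives the full theorem with the same or better constants.
\end{abstract}

\section{Introduction}

Random sampling lets an algorithm answer questions about a large data stream by looking at a small part of it. The classical guarantees assume that the stream is fixed before any coin is tossed. Ben-Eliezer and Yogev~\cite{BY20} dropped this assumption and allowed an adversary to inspect the current sample before choosing each element. Their main theorem says that the two most common samplers still produce a representative sample.

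\paragraph{Representative samples.}
A \emph{set system} $(U,\cR)$ consists of a universe $U$ and a family $\cR$ of its subsets. Here $\cR$ is always finite and non-empty. For a sequence $X$ over $U$ and a set $R\subseteq U$, let $|R\cap X|$ count the entries of $X$ that lie in $R$, with multiplicity. If $X$ is non-empty, the \emph{density} of $R$ in $X$ is $d_R(X)=|R\cap X|/|X|$.

\begin{definition}[$\eps$-approximation]
A sample $S$ is an \emph{$\eps$-approximation} of $X$ if it is non-empty and $|d_R(S)-d_R(X)|\le\eps$ for every $R\in\cR$.
\end{definition}

\paragraph{The known proof.}
The analysis in~\cite{BY20} fixes $R$ and follows a rescaled sampling error through the $n$ rounds of the stream. This is a martingale with rare but large jumps, and Azuma's inequality is too weak for it. One therefore bounds both its jumps and its conditional variances, and applies a variance-sensitive martingale inequality~\cite{Fre75,McD98}. Most of the labor goes into the reservoir, where the calculation branches on whether the new element is in $R$, whether it is sampled, and whether the evicted element is in $R$.

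Yet for a reservoir with $k$ slots the outcome is just $2e^{-\eps^2k/2}$, which is Hoeffding's bound for an average of $k$ independent centered variables in $[-1,1]$. This suggests a question.
\begin{center}
\emph{Can the $k$ slots be treated as if they were independent, in spite of the adversary?}
\end{center}

\paragraph{One factor per slot.}
They can. Hoeffding's argument uses independence only to bound the expectation of a product of $k$ linear factors. In a reservoir, the factor of a single slot evolves as a fair game, whatever the adversary does. In any one round, at most one slot is overwritten, and an overwrite would push any of the factors in the same direction. So the factors are negatively correlated, and their product cannot grow in expectation. In symbols, this is the inequality $1+\sum c_j\le\prod(1+c_j)$.

\subsection{Our Results}

Call a sampler \emph{$(\eps,\delta)$-robust} if, against every adaptive adversary, its final sample is an $\eps$-approximation of the stream with probability at least $1-\delta$. Our contribution is a new proof of the following theorem.

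\begin{theorem}[{\cite[Theorem 1.2]{BY20}}]\label{thm:main}
Let $(U,\cR)$ be a set system, let $0<\eps,\delta<1$, and let $n$ be the length of the stream.
\begin{itemize}
\item If $p\ge 10\cdot\frac{\ln|\cR|+\ln(4/\delta)}{\eps^2n}$, then $\Ber$ with rate $p$ is $(\eps,\delta)$-robust.
\item If $k\ge 2\cdot\frac{\ln|\cR|+\ln(2/\delta)}{\eps^2}$, then $\Res$ with $k$ slots is $(\eps,\delta)$-robust.
\end{itemize}
\end{theorem}

We prove it in Section~\ref{sec:main}. The argument shows that $p\ge 4\cdot\frac{\ln|\cR|+\ln(5/\delta)}{\eps^2n}$ is already enough in the first part.

\paragraph{Continuous robustness.}
A sampler is \emph{$(\eps,\delta)$-continuously robust} if, against every adaptive adversary, with probability at least $1-\delta$ its sample is an $\eps$-approximation of the current prefix in all rounds at once. The product used for Theorem~\ref{thm:main} gives this guarantee too.

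\begin{theorem}\label{thm:cont}
In the setting of Theorem~\ref{thm:main}, if $n\ge2$ and $k\ge 8\cdot\frac{\ln|\cR|+\ln(2/\delta)+\ln\lceil\log_2n\rceil}{\eps^2}$, then $\Res$ with $k$ slots is $(\eps,\delta)$-continuously robust.
\end{theorem}

This is the adaptive part of~\cite[Theorem 1.4]{BY20}, with an explicit constant and without the $\ln(1/\eps)$ term. A bound of this order is known from~\cite{ABDMNY21}.

\subsection{Related Work}

\paragraph{Robust sampling.}
The closest work is~\cite{BY20}, whose analysis is presented again in the survey of Dogariu and Yu~\cite{DY23} and in the recent monograph of Woodruff and Zhou~\cite[Section 3.1.1]{WZ26}. We keep its first step, a union bound over $\cR$. In the Bernoulli case we also keep its deviation variable, up to scaling, and bound it by Chernoff's method~\cite{Che52}. The change there is the identity~\eqref{eq:identity}, which takes the place of splitting the error in two and proving that the sample size is concentrated. Our main simplification is in the reservoir case, where we are not aware of an earlier argument of this kind.

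Alon, Ben-Eliezer, Dagan, Moran, Naor and Yogev~\cite{ABDMNY21} showed that $\ln|\cR|$ can be replaced by the Littlestone dimension, up to a constant factor. Their proof is much longer, and uses double sampling, couplings between samplers, and chaining.

\paragraph{Concentration through products.}
Bounding the exponential function by a chord is due to Hoeffding~\cite{Hoe63}. Azuma~\cite{Azu67} used it for dependent variables whose products have known expectations. Products of linear factors are also the basis of the betting approach to mean estimation~\cite{WR24}.

\paragraph{Dependent rounding.}
Panconesi and Srinivasan~\cite{PS97} showed that negative correlation suffices for Chernoff bounds. To establish negative correlation, the analyses of dependent rounding in~\cite{GKPS06,CVZ10} check that each step preserves every coordinate in expectation and does not increase the expected product. Claim~\ref{clm:res} follows this pattern, with weights chosen to absorb the moves of the adversary.

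\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:prelim} lists three elementary inequalities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:cont} in Section~\ref{sec:cont}.

\section{The Adversarial Model}\label{sec:model}

We use the $n$-round game of~\cite{BY20} between $\Sampler$ and $\Adversary$. The latter may be randomized and is computationally unbounded.

\paragraph{The game.}
The initial sample $S_0$ is empty. In round $i=1,\dots,n$:
\begin{enumerate}
\item $\Adversary$, who has seen everything so far, chooses $x_i\in U$.
\item $\Sampler$ uses fresh randomness to update its sample from $S_{i-1}$ to $S_i$.
\end{enumerate}
Write $X_i=(x_1,\dots,x_i)$, $X=X_n$ and $S=S_n$. Sums and products over a sample count repeated entries with multiplicity. We write $\E_i$ for expectation conditioned on the whole history up to and including the choice of $x_i$.

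\paragraph{The two samplers.}
$\Ber$ with rate $p\in(0,1]$ appends $x_i$ to the sample with probability $p$. $\Res$ with $k$ slots~\cite{Vit85} fills its slots with $x_1,\dots,x_k$. In each round $i>k$, with probability $k/i$, it writes $x_i$ into a uniformly random slot, erasing what was there. Thus \emph{each slot is overwritten with probability $1/i$, and these $k$ events are disjoint.}

\section{Technical Preliminaries}\label{sec:prelim}

Besides Markov's inequality, the AM--GM inequality and $1+x\le e^x$, the proof of Theorem~\ref{thm:main} uses three standard facts about real numbers:
\begin{align}
e^\lambda&\le 1+\lambda+\lambda^2 &&\text{if } |\lambda|\le1; \label{eq:quad}\\
e^{\lambda z}&\le e^{\lambda^2/2}\,(1+z\tanh\lambda) &&\text{if } |z|\le1; \label{eq:chord}\\
1+\textstyle\sum_j c_j&\le\textstyle\prod_j(1+c_j) &&\text{if all $c_j\ge0$, or all $c_j\in[-1,0]$.} \label{eq:prod}
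\end{align}
The first is read off the power series. For the second, convexity in $z$ gives $e^{\lambda z}\le\cosh\lambda+z\sinh\lambda$, and $\cosh\lambda\le e^{\lambda^2/2}$ term by term. The third follows by induction, since $(1+a)(1+c)\ge1+a+c$ when $ac\ge0$.

\section{Robustness of Sampling: The Main Lemma}\label{sec:main}

Say that the sample \emph{fails on} $R$ if $S$ is empty or $|d_R(S)-d_R(X)|\ge\eps$.

\begin{lemma}\label{lem:main}
Let $0<\eps<1$ and $R\subseteq U$. Against any strategy of $\Adversary$,
\begin{enumerate}
\item the sample of $\Ber$ fails on $R$ with probability at most $5e^{-\eps^2np/4}$;
\item the sample of $\Res$ fails on $R$ with probability at most $2e^{-\eps^2k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\delta/|\cR|<1$. The assumptions on $p$ and $k$ give, respectively,
\[
5e^{-\eps^2np/4}\le5(\eta/4)^{5/2}\le\eta\qquad\text{and}\qquad 2e^{-\eps^2k/2}\le\eta .
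\]
By Lemma~\ref{lem:main} and a union bound, with probability at least $1-\delta$ the sample fails on no $R\in\cR$.
\end{proof}

\subsection{The Bernoulli Case}

For $T\subseteq U$, let $D_T=|T\cap S|-p\,|T\cap X|$.

\begin{claim}\label{clm:ber}
For every fixed $T\subseteq U$, we have $\Pr(|D_T|\ge\eps np)\le2e^{-\eps^2np/4}$.
\end{claim}

We first deduce the lemma by applying the claim to $R$ and to its complement.

\begin{proof}[Proof of Lemma~\ref{lem:main}, Bernoulli case]
Suppose that $S$ is non-empty, and let $\theta=d_R(S)\in[0,1]$. Then
\begin{equation}\label{eq:identity}
(1-\theta)\,D_R-\theta\,D_{U\setminus R}=np\,\big(d_R(S)-d_R(X)\big),
\end{equation}
because the two terms that count sampled elements cancel, leaving $p(\theta n-|R\cap X|)$. The left side is at most $\max\{|D_R|,|D_{U\setminus R}|\}$ in absolute value. So the sample can fail on $R$ only if this maximum is at least $\eps np$, or if $S$ is empty. By Claim~\ref{clm:ber}, the probability of this is at most $4e^{-\eps^2np/4}+(1-p)^n\le5e^{-\eps^2np/4}$.
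\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:ber}]
Let $\lambda=\pm\eps/2$, and let $\Delta_i$ be the contribution of round $i$ to $D_T$. If $x_i\in T$, then by~\eqref{eq:quad},
\[
\E_i\,e^{\lambda\Delta_i}=e^{-\lambda p}\big(1+p(e^\lambda-1)\big)\le e^{p(e^\lambda-1-\lambda)}\le e^{p\lambda^2}.
\]
Otherwise $\Delta_i=0$, and the final bound holds trivially. Conditioning on one round at a time gives $\E\,e^{\lambda D_T}\le e^{np\lambda^2}=e^{\eps^2np/4}$. For each sign, Markov's inequality now gives
\[
\Pr(\pm D_T\ge\eps np)=\Pr\big(e^{\lambda D_T}\ge e^{\eps^2np/2}\big)\le e^{-\eps^2np/4}.\qedhere
\]
\end{proof}

\subsection{The Reservoir Case}

If $n\le k$ then $S=X$, so assume $n>k$. Let $f$ be the indicator function of $R$, and fix $t\in(-1,1)$. For $k\le i\le n$, define the \emph{weight} of an element $u\in U$ and the weight of the reservoir by
\[
w_i(u)=1+\frac tn\sum_{j=1}^{i}\big(f(u)-f(x_j)\big),\qquad\qquad W_i=\prod_{u\in S_i}w_i(u).
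\]
All weights are positive, since $|t|<1$.

\begin{claim}\label{clm:res}
We have $W_k\le1$, and $\E_iW_i\le W_{i-1}$ for $k<i\le n$. Consequently, $\E\,W_n\le1$.
\end{claim}

\begin{proof}
Since $S_k=X_k$, the $k$ factors of $W_k$ have average $1$. Hence $W_k\le1$ by AM--GM.

Now fix $i>k$ and the history up to the choice of $x_i$. For $u\in S_{i-1}$, let
\[
c_u=\frac{t\,(f(x_i)-f(u))}{n\,w_i(u)}.
\]
Directly from the definition of the weights,
\[
w_{i-1}(u)=(1+c_u)\,w_i(u)\qquad\text{and}\qquad w_i(x_i)=(1+i\,c_u)\,w_i(u).
\]
The first equation shows that $c_u>-1$. No two of the $c_u$ have opposite signs, because $f(x_i)$ is $0$ or $1$.

Let $P=\prod_{u\in S_{i-1}}w_i(u)$, the value of $W_i$ if no slot is overwritten. By the second equation, overwriting a slot that holds $u$ adds $i\,c_uP$ to this value. Each slot is overwritten with probability $1/i$, and these events are disjoint. So by~\eqref{eq:prod} and the first equation,
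\[
\E_iW_i=P\,\Big(1+\sum_{u\in S_{i-1}}c_u\Big)\le P\prod_{u\in S_{i-1}}(1+c_u)=W_{i-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}, reservoir case]
Let $\lambda=\pm\eps$ and $t=\tanh\lambda$. Note that $w_n(u)=1+tz_u$, where $z_u=f(u)-d_R(X)\in[-1,1]$. Multiplying~\eqref{eq:chord} over the $k$ entries of $S$ gives
\[
e^{\lambda k\,(d_R(S)-d_R(X))}\le e^{\eps^2k/2}\,W_n .
\]
Thus $\pm(d_R(S)-d_R(X))\ge\eps$ forces $W_n\ge e^{\eps^2k/2}$. By Claim~\ref{clm:res} and Markov's inequality, this has probability at most $e^{-\eps^2k/2}$ for each sign.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Continuous Robustness}\label{sec:cont}

Claim~\ref{clm:res} says that $W_k,\dots,W_n$ is a non-negative supermartingale whose initial value is at most $1$. For any such sequence and any $a>0$, Ville's inequality~\cite{Vil39} states that $\Pr(\max_iW_i\ge a)\le1/a$. (It is Markov's inequality for the sequence stopped when it first reaches $a$.) This lets us handle a whole range of rounds at once.

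\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For $i\le k$ we have $S_i=X_i$. Every other round $i$ satisfies $m/2\le i\le m$ for some $m=\min\{2^j,n\}$ with $1\le j\le\lceil\log_2n\rceil$. Fix such an $m>k$, a set $R\in\cR$, and $\lambda=\pm\eps/2$. Define the weights for the first $m$ rounds of the game, with $m$ in place of $n$ and $t=\tanh\lambda$. Then $w_i(u)=1+t\cdot\frac im\,(f(u)-d_R(X_i))$, so~\eqref{eq:chord} gives, for $k\le i\le m$,
\[
e^{\lambda k\,(i/m)\,(d_R(S_i)-d_R(X_i))}\le e^{\eps^2k/8}\,W_i .
\]
If $\pm(d_R(S_i)-d_R(X_i))\ge\eps$ for such an $i\ge m/2$, then the left side is at least $e^{\eps^2k/4}$, and so $W_i\ge e^{\eps^2k/8}$. By Ville's inequality, the probability that this happens for some $i$ is at most $e^{-\eps^2k/8}$. Summing over $m$, $R$ and the sign bounds the failure probability by $2|\cR|\lceil\log_2n\rceil e^{-\eps^2k/8}\le\delta$.
\end{proof}

\end{document}
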